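# Threshold, line shape and control of heteronuclear spin exchange between a thermal gas and a condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the onset of heteronuclear spin dynamics in a spin-1 mixture of a thermal gas and a Bose-Einstein condensate, within collisionless mean-field theory. For a uniform mixture we obtain the complete stability diagram, including all six Zeeman levels, thermal motion and exchange. Stability is not determined by the two-atom Zeeman detuning, so microwave and light dressing are not interchangeable. In an arbitrary trap, the resonance line of a condensate mode is a free convolution with a semicircle. It is displaced from zero detuning in the direction observed for $^{87}$Rb and $^{23}$Na. Finally, a sawtooth vector light shift moves the resonance by an amount independent of laser power, with the largest coupling that any zero-mean waveform allows.

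## I. INTRODUCTION

Spin dynamics in ultracold gases results from a competition between spin-dependent collisions and Zeeman energies [1]. In a single species it can be tuned by microwave dressing [2], and its onset in a condensate is understood as the amplification of unstable spin modes [3]. Thermal gases show spin mixing as well [4], and their spin waves and instabilities have been analyzed for one species [5].

Mixtures allow more processes [6,7]. Li, Zhu, Lu, Zhang and Wang [8] studied

$$|0,0\rangle\leftrightarrow|1,-1\rangle \tag{1}$$

between thermal $^{87}$Rb (first label) and condensed $^{23}$Na (second label). They moved the resonance with a microwave field and with a vector light shift, and described both through the energy difference $\Delta E$ between the two sides of (1). The dynamics was fastest at $\Delta E>0$, and they left this mismatch open. Their light shift also moved the resonance less than calculated and weakened it, possibly through errors in the polarization, alignment and power of the beam.

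Existing calculations for this mixture assign one spatial mode to each species [7,9]. They give a mean-field shift of the resonance but omit the motion of the Rb spins. Chen, Xu and You [9] also proposed sinusoidal driving. This locks the resonance to the drive frequency, but multiplies the coupling by a Bessel factor $J_1\le0.582$.

Here we retain the thermal motion. Section II derives the stability diagram and the line shape. Section III applies them to the field dependence and to both dressing methods, and gives a light-shift protocol whose coupling factor approaches 1. All results are analytical.

## II. THEORY

### A. Linearized spin dynamics in the Rb and Na mixture

We set $\hbar=k_B=1$ and label Rb by $a$ and Na by $b$. Including dressing, level $m$ has energy $-p_im+q_im^2$, so that

$$\Delta E=P-q_a-q_b,\qquad P=p_a-p_b .$$

The interspecies contact interaction is $\alpha+\beta\,\mathbf f_a\cdot\mathbf f_b$, with $\beta\ne0$. We write $c_0>0$ for the Rb–Rb coupling and $c_2>0$ for the spin-dependent Na–Na coupling. Singlet pairing and the spin-dependent Rb–Rb coupling are omitted. Their mean fields are below 0.5 Hz in the thermal mixture of Ref. [8].

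Na obeys the Gross-Pitaevskii equation and Rb the time-dependent Hartree-Fock equation. If $\mathsf n(\mathbf r)$ is the local $3\times3$ density matrix of Rb and $\mathbf F_b$ the Na spin density, the Rb mean field is

$$c_0(\operatorname{Tr}\mathsf n+\mathsf n)+\alpha n_b+\beta\,\mathbf F_b\cdot\mathbf f_a .$$

Initially both species are in $m=0$, with densities $n_a$ and $n_b$. The Rb density operator $\rho_0$ is real and commutes with the $m=0$ Hartree-Fock Hamiltonian $h_0$. Atoms in $m=\pm1$ see $h_0-c_0n_a$. Density fluctuations decouple at linear order, and we assume them stable.

Write the Rb coherences as $\rho_{\pm1,0}=X_\pm\rho_0^{1/2}$. On Hilbert-Schmidt operators $X$, define

$$(DX)(\mathbf r)=(X\rho_0^{1/2})(\mathbf r,\mathbf r),\qquad D^\dagger f=f(\mathbf r)\rho_0^{1/2},$$

$$AX=[h_0,X]-c_0n_aX+c_0D^\dagger DX .$$

Then $DD^\dagger=n_a$, the operator $A$ is real and self-adjoint, and

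$$A\rho_0^{1/2}=0. \tag{2}$$

Let $\varphi_\pm$ be the Na amplitudes in $m=\pm1$. Let $L\ge0$ be the Gross-Pitaevskii operator minus the chemical potential, so that $L\sqrt{n_b}=0$. Linearization gives

$$
\begin{aligned}
i\dot X_\pm&=(A\mp p_a+q_a)X_\pm+\beta D^\dagger\tau_\pm,\\
i\dot\varphi_\pm&=(L\mp p_b+q_b)\varphi_\pm+\sqrt{n_b}\,(c_2\tau_\pm+\beta s_\pm),
\end{aligned}\tag{3}
$$

where $\tau_\pm=\sqrt{n_b}(\varphi_\pm+\varphi_\mp^*)$ and $s_\pm=DX_\pm+(DX_\mp)^*$.

The minority populations are $\|X_\pm\|^2$ and $\|\varphi_\pm\|^2$. A mode with growth rate $\lambda$ amplifies vacuum noise to $N$ atoms after a delay of about $\ln N/(2\lambda)$. The inverse delay measured in Ref. [8] therefore follows $\lambda$ up to a logarithm.

### B. Stability diagram of the uniform mixture

Take uniform densities, a Maxwell distribution of Rb at temperature $T>0$, and $q_b>0$. For wave number $k$, put

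$$\Lambda=c_0n_a,\quad g_0^2=\beta^2n_an_b,\quad E_k=q_b+\frac{k^2}{2m_b},\quad R_k=\frac{k^2}{2m_a},\quad \sigma=k\sqrt{\frac{2T}{m_a}} .$$

On a plane wave, $D(z-A)^{-1}D^\dagger=n_aG_k(z)$. Summing the exchange term $c_0D^\dagger D$, as for spin waves in a single gas [5,10], gives

$$G_k(z)=\frac1{F(z+\Lambda-R_k)-\Lambda},\qquad \frac1{F(z)}=\frac1{\sqrt\pi}\int\frac{e^{-t^2}\,dt}{z-\sigma t}.$$

By scaling, $F(z)=z+O(\sigma)$ uniformly in each closed half-plane. Hence, as $k\to0$, $G_k(z)$ tends to $G_0(z)=1/z$ uniformly away from $z=0$.

Let $X_-,\varphi_-,X_+^*,\varphi_+^*\propto e^{-i(p_a+w)t}$. Equations (3) become

$$s_-=\beta n_a[G_k(w-q_a)+G_k(-w-q_a)]\,\tau_-,\qquad \tau_-=\frac{2n_bE_k(c_2\tau_-+\beta s_-)}{(w+P)^2-E_k^2}.$$

The growing modes are thus the zeros with $\operatorname{Im}w>0$ of

$$Q_k(w)=(w+P)^2-E_k(E_k+2c_2n_b)-2g_0^2E_k[G_k(w-q_a)+G_k(-w-q_a)]. \tag{4}$$

For a Na atom in $m=-1$, the term $G_k(-w-q_a)$ is the gain from process (1). The term $G_k(w-q_a)$ is absorption through $|0,-1\rangle\to|-1,0\rangle$. Thermal motion makes the two lines overlap.

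**Result 1.**

*(i) For $q_a\ge\Lambda$, define*

$$P_c^2=\inf_{k>0}E_k\left[E_k+2c_2n_b+4g_0^2\operatorname{Re}G_k(-q_a)\right].$$

*A growing spin mode exists if $P^2>P_c^2$, and none exists if $P^2<P_c^2$.*

*(ii) If in addition $q_b+2c_2n_b\ge10g_0^2/q_a$, then at every temperature*

$$q_b\Big(q_b+2c_2n_b-\frac{10g_0^2}{q_a}\Big)\le P_c^2\le q_b\Big(q_b+2c_2n_b-\frac{4g_0^2}{q_a}\Big). \tag{5}$$

*(iii) For $q_a<\Lambda$, the mixture is unstable at every $P$. The growth is exponential, except possibly when $Q_0$ has a multiple real zero, where it is at least linear in time.*

*Derivation.* For real $y=\sigma\xi$, define

$$I(\xi)=\int_0^\xi e^{t^2}dt,\qquad \Phi(\xi)=e^{-\xi^2}(4I^2+\pi).$$

Then $F(y+i0)=\sigma(2I+i\sqrt\pi)/\Phi$. The Rb spectral density is

$$S(y)=\frac{\operatorname{Im}F}{\pi|F-\Lambda|^2}=\frac{\sigma/\sqrt\pi}{\sigma^2e^{\xi^2}-4\Lambda\sigma I(\xi)+\Lambda^2\Phi(\xi)} . \tag{6}$$

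On the real axis, with $y_0=\Lambda-q_a-R_k$,

$$\operatorname{Im}Q_k(w)=2\pi g_0^2E_k\,[S(y_0+w)-S(y_0-w)]. \tag{7}$$

Comparing Taylor coefficients gives $\xi\le I\le(e^{\xi^2}-1)/\xi$ for $\xi>0$. It follows that

$$e^{\xi^2}\Phi'=8I(e^{\xi^2}-\xi I)-2\pi\xi\ge(8-2\pi)\xi>0 ,$$

so the even function $\Phi$ increases with $|\xi|$.

(i) Here $y_0<0$ for all $k>0$. For $w>0$, the points $\xi_\pm=(y_0\pm w)/\sigma$ satisfy $\xi_+>\xi_-$ and $|\xi_+|<|\xi_-|$. Each of the three terms in the last denominator of (6) is therefore smaller at $\xi_+$. By (7), $\operatorname{Im}Q_k(w)$ has strictly the sign of $w$.

We now count zeros by the Nyquist method [11]. At infinity $Q_k\sim w^2$, so a large upper semicircle adds $2\pi$ to its argument. Along the real axis, $Q_k$ passes through the lower half-plane, crosses the real line once at $Q_k(0)$, and returns through the upper half-plane. This adds $0$ if $Q_k(0)>0$ and $-2\pi$ if $Q_k(0)<0$. There is exactly one growing mode in the first case and none in the second.

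Since $\sup_{k>0}Q_k(0)=P^2-P_c^2$, this settles all $k>0$. A growing mode at $k=0$ would persist at small $k$ by Hurwitz's theorem, so $k=0$ adds no further instability.

(ii) The bound on $I$ gives

$$|y/F|^2=\xi^2e^{-2\xi^2}(4I^2+\pi)\le4+\frac{\pi}{2e}<5 .$$

Also $\operatorname{Re}F(y_0)<0$, so

$$|F(y_0)-\Lambda|^2\ge\Lambda^2+\frac{y_0^2}{5}\ge\frac{(\Lambda+|y_0|)^2}{6}\ge\frac{q_a^2}{6} .$$

Thus $4|G_k(-q_a)|<10/q_a$. Together with $E_k\ge q_b$, this gives the lower bound in (5). The limit $k\to0$ gives the upper bound.

(iii) The function $Q_0$ is real and rational. A nonreal zero gives exponential growth. A multiple real zero is a multiple pole of the response $1/Q_0$ and gives growth at least linear in time.

Otherwise all zeros are real and simple. The residues of $w/Q_0$ sum to 1, so some zero $w_*$ obeys $w_*Q_0'(w_*)>0$. Choose a small real interval around $w_*$ that excludes $0$, $\pm q_a$ and the other zeros.

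As $k\to0$, we have $y_0\to\Lambda-q_a>0$. On the interval, $|F(y_0\pm w)-\Lambda|\to|\pm w-q_a|$, which is bounded above and away from zero. Furthermore,

$$\operatorname{Im}F=\frac{\sigma\sqrt\pi}{\Phi},\qquad \Phi\asymp \frac{e^{\xi^2}}{1+\xi^2},\qquad \xi_+^2-\xi_-^2=\frac{4y_0w}{\sigma^2}.$$

The ratio $S(y_0+w)/S(y_0-w)$ therefore tends uniformly to $0$ if $w_*>0$, and to $\infty$ if $w_*<0$. For small $k$, the sign of $\operatorname{Im}Q_k$ on the interval is then opposite to that of $Q_0'(w_*)$.

Now follow the boundary of the upper half-disk built on the interval. On the arc, $Q_k$ is close to $Q_0'(w_*)(w-w_*)$, and its argument grows by nearly $\pi$. On the diameter, the sign just found makes it grow by nearly $\pi$ again. The half-disk contains a zero. ∎

In case (i), the thermal gas amplifies Na spin waves whose frequency lies below its own Larmor frequency $p_a$ and damps those above it. This is a spin analogue of Zel'dovich amplification by a rotating absorber [12]. In case (iii), exchange makes the flip of a single Rb atom energetically favorable, and this turns damping into gain.

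### C. Line shape in a trap

We now allow any trap and any stationary $\rho_0$. For Na we keep one real normalized mode $\varphi_-\propto u$ and drop the far-detuned $\varphi_+$. The Rb motion is not truncated. Define

$$\epsilon=\langle u,(L+c_2n_b)u\rangle>0,\qquad \chi=D^\dagger(\sqrt{n_b}\,u),\qquad g^2=\beta^2\!\int n_an_bu^2 .$$

Assume that $\chi$ lies in the domain of $A$. Let $\mu$ be the spectral measure of $A$ in the state $\chi/\|\chi\|$, and put $G(\zeta)=\int d\mu(\nu)/(\zeta-\nu)$. With $w=-q_a-\zeta$, Eqs. (3) give

$$\Delta E-\epsilon=\zeta+g^2G(\zeta)+g^2G(-\zeta-2q_a). \tag{8}$$

Nonreal roots come in pairs $\zeta=x\pm i\lambda$. The last term is the absorption. It vanishes when the Rb level $m=-1$ is shifted far away, which leaves process (1) alone.

**Result 2.** *For process (1) alone there is at most one growing mode, and its rate is*

$$\lambda(\Delta E)=\pi g^2\,\varrho(\Delta E-\epsilon), \tag{9}$$

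*where $\varrho$ is the density of the free additive convolution of $\mu$ with the centered semicircle law of variance $g^2$. With $g_1=|\beta\int n_a\sqrt{n_b}\,u|/\sqrt{N_a}$ and $\eta=g_1^2/g^2$:*

*(a) The peak rate obeys $g_1\le\max\lambda\le g$. It equals $g$ only if $\mu$ is a point mass. Restoring the absorption cannot raise it.*

*(b) The centroid of the line lies at*

$$\overline{\Delta E}=\epsilon+\frac{\int n_a|\nabla(\sqrt{n_b}\,u)|^2}{2m_a\int n_an_bu^2}>0 .$$

*(c) If $\eta>1/2$, the peak lies within $g\sqrt{1-\eta}\,\big[1+\sqrt{\eta/(2\eta-1)}\big]$ of $\Delta E=\epsilon$.*

*Derivation.* We use a theorem of Biane [13]. For a probability measure $\mu$, let

$$v(x)=\inf\Big\{v\ge0:\int\frac{g^2\,d\mu(\nu)}{(x-\nu)^2+v^2}\le1\Big\},\qquad \psi(x)=x+\int\frac{g^2(x-\nu)\,d\mu(\nu)}{(x-\nu)^2+v(x)^2}.$$

The theorem states that $\psi$ is a homeomorphism of the real line, and that the free convolution has a continuous density with $\varrho(\psi(x))=v(x)/(\pi g^2)$.

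Without absorption and for $\lambda>0$, the imaginary part of (8) reads

$$\int\frac{g^2\,d\mu(\nu)}{(x-\nu)^2+\lambda^2}=1. \tag{10}$$

This says $\lambda=v(x)$, and the real part then says $\Delta E-\epsilon=\psi(x)$. Equation (9) and uniqueness follow.

(a) Equation (10) gives $\lambda\le g$, with equality only for $\mu=\delta_x$. By (2), $\mu$ has an atom at zero of weight at least $|\langle\rho_0^{1/2},\chi\rangle|^2/(N_a\|\chi\|^2)=\eta$. Hence $v(0)\ge g_1$. Absorption subtracts a positive term from the left side of (10), so it forces $\lambda\le v(x)$.

(b) Means add under free convolution, so we need only the mean of $\mu$. Put $f=\sqrt{n_b}\,u$. The two exchange terms in $\langle\chi,A\chi\rangle$ cancel, because $D\chi=n_af$. Using $[h_0,\rho_0]=0$, what remains is

$$\operatorname{Tr}\rho_0f[h_0,f]=\tfrac12\operatorname{Tr}\rho_0[f,[h_0,f]]=\int \frac{n_a|\nabla f|^2}{2m_a}.$$

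Dividing by $\|\chi\|^2=\int n_af^2$ gives the claim.

(c) At the peak, $\lambda^2\ge\eta g^2$. Separating the atom in (10) gives

$$1\le\frac{\eta g^2}{x^2+\eta g^2}+\frac{1-\eta}{\eta},\qquad\text{so}\qquad x^2\le \frac{g^2\eta(1-\eta)}{2\eta-1} .$$

The integrand of (10) defines a probability measure. Under it, $x-\nu$ has mean $\psi(x)-x$ and mean square $g^2-\lambda^2$. Thus $|\psi(x)-x|\le g\sqrt{1-\eta}$. Adding the two bounds proves (c). ∎

For $u\propto\sqrt{n_b}$, $g_1$ is the single-mode coupling of Refs. [7,9]. For process (1), that approximation therefore gives a lower bound on the peak rate at any temperature.

In a uniform gas the plane waves decouple, with $g=g_0$ and $\epsilon=c_2n_b+k^2/2m_b$. Thermal broadening leaves $\mu$ a point mass only at $k=0$. The fastest growth of process (1), over all $k$ and $\Delta E$, thus occurs exactly at

$$\Delta E=c_2n_b . \tag{11}$$

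## III. APPLICATIONS AND RESULTS

### A. Magnetic field dependence

We quote energies in Hz and $B$ in gauss. Without dressing, $P=346B$, $q_a=72B^2$ and $q_b=277B^2$. We use the peak densities of Ref. [8], $n_a=4.6\times10^{12}\,\mathrm{cm}^{-3}$ and $n_b=5.6\times10^{13}\,\mathrm{cm}^{-3}$. With $\beta$ from Ref. [9], $c_2$ from Ref. [14], and a Rb scattering length of 100 Bohr radii,

$$c_2n_b\approx31\ \text{Hz},\qquad \Lambda\approx36\ \text{Hz},\qquad g_0\approx7.4\ \text{Hz}.$$

Equation (11) moves the peak from the zero crossing at 0.99 G to 0.89 G. The measured peak is near 0.85 G, where $\Delta E\approx42$ Hz. The theory gives the sign of the mismatch, but only part of its size. A second data set in Ref. [8] peaks at 0.80 G, and we do not reproduce that difference.

Equation (5) places the end of the instability at 1.16 G, where $\Delta E\approx-70$ Hz. Without thermal motion, $\mu$ is a point mass and (9) is a semicircle of half-width $2g_0$. The instability would then end near 0.94 G. The slow dynamics reported at 0.99 G lies between these two limits.

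### B. Tuning spin dynamics with microwave

Microwave level shifts $\delta E_m$ change the Rb parameters by

$$\delta p_a=\tfrac12(\delta E_{-1}-\delta E_{1}),\qquad \delta q_a=\tfrac12(\delta E_{1}+\delta E_{-1})-\delta E_0 .$$

A vector light shift changes only $p_a$. Result 1 shows that these two parameters act differently.

For $q_a\ge\Lambda$, the threshold $P_c$ depends on $q_a$ only through the small terms in (5). When $|P|$ exceeds the Na spin-wave gap $\sqrt{q_b(q_b+2c_2n_b)}$, no purely quadratic shift can restore stability, however negative it makes $\Delta E$. Conversely, lowering $q_a$ below $c_0n_a$ destabilizes the mixture at every $P$. This second threshold is set by the spin-independent interaction.

These predictions can be tested at 1.3 G, where $P=450$ Hz, $q_a=122$ Hz and $P_c$ lies between 490 and 500 Hz.

- Raising $P$ by 80 Hz with light gives an unstable mixture.
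- Lowering $q_a$ by 80 Hz with a purely quadratic shift gives a stable one.

Both settings have the same $\Delta E=-60$ Hz.

Shifting only the Rb level $m=-1$ leaves $\Delta E$ unchanged and removes the absorption. By Result 2(a), no other position of this level gives a higher peak rate.

### C. Tuning spin dynamics with vector light shift

A static light shift $\Omega$ with relative error $\kappa$ misplaces the resonance by $\kappa\Omega$. For the 140 Hz shift of Ref. [8], an error of 11% already exceeds $2g_0$.

Instead, alternate the circular polarization so that $P$ acquires the term $(1+\kappa)\delta(t)$. Here $\delta$ has period $2\pi/\Omega$, zero mean and $|\delta|\le U$, and $\kappa$ is constant during a run. Substitute

$$X_\pm\to e^{\pm i\Theta}X_\pm,\qquad \dot\Theta=(1+\kappa)\delta-\Omega .$$

Equations (3) then become the static equations at $P+\Omega$, with the interspecies terms multiplied by $e^{\pm i\Theta}$. These factors are periodic for every $\kappa$, so the shift $\Omega$ does not depend on the laser power. Their period average $K=\overline{e^{i\Theta}}$ is the effective coupling factor.

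We choose $\delta=-U$ for a fraction $d=\Omega/(U+\Omega)$ of each period and $\delta=\Omega$ for the rest, with $U\ge\Omega$. This is the sawtooth, or serrodyne, phase modulation of microwave and optical engineering [15]. A partial form of it has been applied to atomic Stark shifts [16].

**Result 3.**

*(a) At $\kappa=0$, every such zero-mean waveform has $|K|\le U/(U+\Omega)$. The sawtooth attains this bound.*

*(b) For the sawtooth, with $\theta=\pi\kappa(1-d)$,*

$$K=(1-d)\frac{\sin\theta}{\theta}+d\,\frac{\sin\theta}{\pi+\theta}. \tag{12}$$

*(c) Fix a static problem of Result 2, at detuning $\Delta E+\Omega$, with rate $\lambda>0$. For small $|\kappa|$ and $d$ and all $\Omega\ge\lambda$, the driven system has a mode with rate at least $\lambda-C(\kappa^2+d)$. The constant $C$ is independent of $\Omega$.*

*Derivation.* (a) Choose the origin of $\Theta$ so that $K\ge0$. In one period, $\Theta$ covers an interval of length $2\pi$ at speed at most $U+\Omega$. Hence

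$$1-K=\frac{\Omega}{2\pi}\int(1-\cos\Theta)\,dt\ge\frac{\Omega}{2\pi(U+\Omega)}\int_0^{2\pi}(1-\cos\Theta)\,d\Theta=\frac{\Omega}{U+\Omega}.$$

The sawtooth rests at $\Theta=0$ and then completes the turn at maximal speed, which gives equality.

(b) The phase runs linearly from $-\theta$ to $\theta$, and then linearly to $-\theta-2\pi$. Averaging $e^{i\Theta}$ over the two stages gives (12).

(c) Write the equations for $\Psi=(\varphi_-,X_+^*)$ as $\dot\Psi=[M+V(t)]\Psi$, where $M$ is the static generator and $\|V\|\le g|e^{i\Theta}-1|$. The period average of $\|V\|$ is $O(|\kappa|+d)$. By (12), $\overline V=O(\kappa^2+d)$.

By Result 2, $M$ has a single eigenvalue $z_0$ with positive real part, $\operatorname{Re}z_0=\lambda$. It is simple: a double root of (8) would require $\int g^2d\mu/(\zeta-\nu)^2=1$, which contradicts (10) for nonreal $\zeta$.

The resolvent of $M$ is built from that of $A$ and the inverse of $\zeta+g^2G(\zeta)-\Delta E+\epsilon$. Once the pole at $z_0$ is removed, it is bounded for $\operatorname{Re}z\ge\lambda/4$. On a Hilbert space, a resolvent bounded in a right half-plane bounds the growth of the semigroup by that half-plane's abscissa (the Gearhart-Prüss theorem [17]). The restriction $M'$ to the complementary spectral subspace therefore obeys $\|e^{M't}\|\le C_0e^{\lambda t/2}$.

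Seek a solution $\Psi=f(t)[e+r(t)]$, where $e$ is the growing eigenvector and $r$ lies in the complement. In block notation, $\dot f/f=z_0+V_{11}+V_{12}r$ and

$$r(t)=\int_{-\infty}^te^{(M'-z_0)(t-t')}\big[V_{21}+V_{22}r-r(V_{11}+V_{12}r)\big](t')\,dt' .$$

Summing over periods shows that $\int_{-\infty}^te^{-\lambda(t-t')/2}\|V\|\,dt'=O(|\kappa|+d)$, uniformly for $\Omega\ge\lambda$. The right side is thus a contraction on the unit ball of continuous periodic functions, and its fixed point is $r=O(|\kappa|+d)$. The growth rate is

$$\operatorname{Re}\big(z_0+\overline{V_{11}}+\overline{V_{12}r}\big)=\lambda+O(\kappa^2+d).\qquad∎$$

For $U=10\,\Omega$, the coupling factor is 0.91, compared with at most 0.582 for sinusoidal driving. It stays above 0.88 for errors of $\pm10\%$. At half the intended intensity it is still 0.58, and the shift is still $\Omega$. The mean light intensity is $2(1-d)$ times that of the static method. The two polarizations must have equal pulse areas, since an imbalance acts as a static shift.

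## IV. CONCLUSION

We have replaced the condition $\Delta E\approx0$ by a stability diagram and a line shape that include the thermal motion of Rb. A uniform mixture is stable when $q_a\ge c_0n_a$ and the difference of Larmor frequencies lies below a threshold close to the Na spin-wave gap. It is unstable outside this region. In a trap, the resonance of each Na mode is given by Eq. (9) and is centered at positive $\Delta E$. A sawtooth light shift moves it by a power-independent amount with optimal coupling.

These statements are exact within the linearized, collisionless models specified above, and they have not been tested experimentally. Result 1 assumes a nondegenerate Rb gas, and Results 2 and 3(c) treat one Na mode at a time. A full fit to the data of Ref. [8] would also require the measured density profiles, coupling between Na modes, collisions and saturation. The missing third microwave peak in that experiment remains unexplained.
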